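\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Convergence of the Ricci Iteration to the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the time-$\tau$ Ricci iteration can be started from any closed Riemannian manifold once $\tau$ is small compared with the curvature, and that it converges smoothly to the Ricci flow, with error of order $\tau$, on every compact time interval on which the flow exists. If the normalised flow tends to a strictly stable Einstein metric, then so does the normalised iteration for each fixed small $\tau$. This gives discrete versions of the sphere theorems of Hamilton and Brendle--Schoen.
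\end{abstract}

\section{Introduction}
Given a closed $n$-manifold $M$ and a number $\tau>0$, a time-$\tau$ Ricci iteration is a sequence of Riemannian metrics $\{g_k\}_{k\ge0}$ satisfying
\begin{equation}\label{RI}
g_{k+1}+2\tau\Ric(g_{k+1})=g_k .
\end{equation}
This is the backward Euler scheme for Hamilton's Ricci flow $\partial_tg=-2\Ric(g)$. Let $n\mu(g)$ be the average scalar curvature of $g$, and put $E(g)=\Ric(g)-\mu(g)g$. The same scheme for the normalised flow $\partial_tg=-2E(g)$ is
\begin{equation}\label{NRI}
g_{k+1}+2\tau E(g_{k+1})=g_k .
\end{equation}
When $\mu=1$ and $\tau=\frac12$, it becomes $\Ric(g_{k+1})=g_k$.

Rubinstein \cite{Rubinstein07,Rubinstein08} proposed these iterations for K\"ahler metrics, where each step reduces to a scalar equation. Their behaviour as $k\to\infty$ in that setting is treated in \cite{Rubinstein08,DR,Zhang}, and Darvas and Rubinstein \cite[Section 1.2]{DR} record the expectation that the iteration tends to the flow as $\tau\to0$. Much less is known for Riemannian metrics. The iteration $\Ric(g_{k+1})=g_k$ has been studied on homogeneous spaces \cite{PR,BPRZ}. Buttsworth and Hallgren \cite{BH} proved that it exists and converges modulo diffeomorphisms near a positive Einstein metric whose Lichnerowicz Laplacian satisfies a spectral condition. Delay \cite{Delay1,Delay2} inverted the operator $g\mapsto\Ric(g)+\Lambda g$ near metrics with parallel Ricci tensor. For a general initial metric, we know of no result which solves even one step of \eqref{RI}, or which shows that the scheme approximates the flow.

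The difficulty is that \eqref{RI} is not elliptic, so the standard theory of implicit schemes does not apply. For the flow, the corresponding degeneracy is removed by DeTurck's trick \cite{DeTurck83}. However, time discretisation does not commute with time-dependent diffeomorphisms, so discretising the Ricci--DeTurck flow with a fixed background metric produces a different sequence. Finite element approximations of the flow, for which see \cite{GGL}, are also different from \eqref{RI}.

In this paper we settle both the existence and the approximation problem, for arbitrary closed Riemannian manifolds. The main observation is that if the background metric in DeTurck's gauge is reset to $g_k$ at the $k$th step, then the gauge-fixed step is elliptic and has exactly the same solutions as \eqref{RI}. No diffeomorphisms are then needed. All of our results require a small step. In particular, they do not decide the global behaviour of the iteration $\Ric(g_{k+1})=g_k$.

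Section 2 collects notation and a linear elliptic estimate. In Section 3, we prove Theorem \ref{STEP}, which solves one step under a scale-invariant curvature bound, and Theorem \ref{CONV}, which gives convergence to the flow. In Section 4, we fix $\tau$, let $k\to\infty$, and prove convergence to stable Einstein metrics. Section 5 applies this to spherical and hyperbolic space forms.

\section{Preliminaries and Notation}
Throughout, $M$ is closed and connected, $n\ge2$, and metrics are smooth. For a metric $g$, we write $\nabla$ for the Levi-Civita connection, $\Delta=\tr\nabla^2$ for the rough Laplacian, and $\Rm$ for the curvature tensor $R_{ijkl}=R_{ijk}{}^mg_{ml}$, with $\Ric_{jk}=g^{il}R_{ijkl}$. We set
\[
K_m(g)=\max_M|\nabla^m\Rm|_g,\qquad K(g)=K_0(g).
\]
The symbol $*$ denotes a universal linear combination of contractions. Unless another metric is indicated, $C^m$ norms are taken with respect to a fixed background metric.

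The Bianchi operator and the Lichnerowicz Laplacian act on symmetric $(0,2)$-tensors by
\[
\beta_g(h)=\operatorname{div}h-\tfrac12d\tr h,\qquad
(\Delta_Lh)_{ij}=\Delta h_{ij}+2R_{kijl}h^{kl}-\Ric_{ik}h^k_j-\Ric_{jk}h^k_i,
\]
where $(\operatorname{div}h)_j=\nabla^ih_{ij}$. We identify vector fields with one-forms using $g$, and denote linearisations by a prime. The following identities are standard:
\begin{equation}\label{BIA}
\beta_g(g)=\beta_g(\Ric(g))=0,\qquad \beta_g(\Lie_Wg)=\Delta W+\Ric(W),
\end{equation}
\begin{equation}\label{LIN}
-2\Ric'_g(h)=\Delta_Lh-\Lie_{\beta_g(h)}g .
\end{equation}

Let $T$ be a second metric, with Levi-Civita connection $D$. The tensor $A=D-\nabla$ satisfies
\[
A_{l,ij}:=T_{lm}A^m_{ij}=\tfrac12(\nabla_iT_{jl}+\nabla_jT_{il}-\nabla_lT_{ij}).
\]
The DeTurck vector field $W=W(g,T)$ is given by $W^m=-g^{ij}A^m_{ij}$, so that
\begin{equation}\label{WT}
\beta_g(T)=-T(W,\cdot).
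\end{equation}
By Lemma 2.1 of \cite{Shi},
\begin{equation}\label{SHI}
-2\Ric(g)+\Lie_Wg=g^{ij}D_iD_jg+g^{-1}*g*\Rm(T)+g^{-1}*g^{-1}*Dg*Dg .
\end{equation}

We need elliptic estimates which do not involve the injectivity radius. Suppose $K(T)\le1$, and pull $T$ back to the unit ball of a tangent space by the exponential map. By \cite{JK} and elliptic regularity, the pulled-back metric has harmonic coordinates on a central ball of radius $r(n)$, in which it is uniformly positive and is bounded in $W^{2,p}$ for each $p<\infty$. If $K_1(T)$ is bounded, it is also bounded in $C^{2,1/2}$. We define the H\"older norms associated with $T$ by taking the supremum over these charts.

\begin{lem}\label{ELL}
Suppose $K(T)\le1$. Let $a$ be a $C^1$ symmetric $(2,0)$-tensor with $\frac12T^{-1}\le a\le2T^{-1}$ and $|Da|\le1$. For each symmetric $(0,2)$-tensor $f\in C^{0,1/4}$, the equation $h-a^{ij}D_iD_jh=f$ has a unique solution $h\in C^{2,1/4}$, and
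\[
\|h\|_{C^{1,1/2}}\le C(n)\|f\|_{C^0}.
\]
If $K_1(T)\le\Lambda$ and $f\in C^{0,1/2}$, then $\|h\|_{C^{2,1/2}}\le C(n,\Lambda)\|f\|_{C^{0,1/2}}$.
\end{lem}
\begin{proof}
At a maximum point of $|h|^2$ we have $\langle a^{ij}D_iD_jh,h\rangle\le0$. Hence $\max|h|\le\max|f|$, and solvability follows from Schauder theory and the method of continuity. In the charts above, the operator has scalar Lipschitz principal part, bounded first order coefficients, and zeroth order coefficients bounded in $L^p$. The interior $W^{2,p}$ estimate with $p=2n$ gives the first inequality, and the interior Schauder estimate gives the second.
\end{proof}

\section{Existence and Convergence of the Ricci Iteration}
Our first theorem concerns a single step. Its constants do not depend on the injectivity radius or on derivatives of the curvature.

\begin{thm}\label{STEP}
There are positive constants $\epsilon,\eta,C$, depending only on $n$, with the following property. If $T$ is a metric on $M$ and $\tau K(T)\le\epsilon$, then there is exactly one metric $g$ such that
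\begin{equation}\label{ONE}
g+2\tau\Ric(g)=T
\end{equation}
and $|g-T|_T+\sqrt\tau\,|Dg|_T\le\eta$. This metric satisfies
\[
|g-T|_T+\sqrt\tau\,|Dg|_T\le C\tau K(T),\qquad K(g)\le\big(1+C\tau K(T)\big)K(T).
\]
\end{thm}

We denote this solution by $S_\tau(T)$. From now on, the iteration \eqref{RI} means $g_{k+1}=S_\tau(g_k)$, and the iteration \eqref{NRI} means
\[
g_{k+1}=(1+2\tau\mu(g))\,g,\qquad g=S_\tau(g_k).
\]
The latter solves \eqref{NRI} because $E$ is scale-invariant. After decreasing $\epsilon$, we may assume that $K(g)\le2K(g_k)$ and $|2\tau\mu(g)|\le\frac12$. Each iteration is thus defined for as long as $\tau K(g_k)\le\epsilon$.

\begin{thm}\label{CONV}
Let $g(t)$, $0\le t\le t_*$, be a smooth Ricci flow on $M$ with $g(0)=g_0$. There is $\tau_0>0$ such that for each $\tau\le\tau_0$:

(i) The iteration \eqref{RI} starting from $g_0$ is defined for all $k$ with $k\tau\le t_*$.

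(ii) For each $m$ there is $C_m$, independent of $\tau$ and $k$, such that $\|g_k-g(k\tau)\|_{C^m}\le C_m\tau$.

\noindent The same statements hold for the normalised flow and the iteration \eqref{NRI}.
\end{thm}

There are two obstacles to the proof. The first is the non-ellipticity of \eqref{ONE}, which we deal with in Subsection \ref{GF}. The second is that the resulting elliptic estimates lose a constant factor at each step, whereas we must take about $1/\tau$ steps. In Subsection \ref{CE}, we therefore derive gauge-independent estimates which lose only a factor $1+O(\tau)$. Subsection \ref{CF} compares the iteration with the flow.

\subsection{The Gauge-Fixed Equation}\label{GF}
The next lemma is a version of the device used in \cite{DeTurck81,Delay1} to prescribe Ricci curvature. Note that it has no smallness hypothesis.

\begin{lem}\label{EQV}
Let $g,T$ be metrics, $\tau>0$ and $W=W(g,T)$. Then \eqref{ONE} holds if and only if
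\begin{equation}\label{GONE}
g+2\tau\Ric(g)-\tau\Lie_Wg=T .
\end{equation}
\end{lem}
\begin{proof}
If \eqref{ONE} holds, then $\beta_g(T)=0$ by \eqref{BIA}. So $W=0$ by \eqref{WT}, and \eqref{GONE} holds. Conversely, apply $\beta_g$ to \eqref{GONE} and evaluate on $W$. This gives
\[
\tau\langle\Delta W,W\rangle=T(W,W)-\tau\Ric(W,W).
\]
Since $(\Lie_Wg)(W,W)=W(|W|^2)$, equation \eqref{GONE} itself gives
\[
2\tau\Ric(W,W)=(T-g)(W,W)+\tau W(|W|^2).
\]
Eliminating the Ricci curvature, we find
\[
\tau\Delta|W|^2+\tau W(|W|^2)=2\tau|\nabla W|^2+(T+g)(W,W).
\]
The left side is non-positive at a maximum point of $|W|^2$, so $W=0$.
\end{proof}

\begin{lem}\label{EXI}
The existence and uniqueness assertions of Theorem \ref{STEP} hold, as does its first estimate. Moreover, $g=S_\tau(T)$ has the following properties:

(i) If $\tau\le1$ and $K(T),K_1(T)\le\Lambda$, then $|D^2g|_T\le C(n,\Lambda)$.

(ii) For fixed $T$, the metric $S_\tau(T)$ depends continuously on $\tau$ in $C^2$.
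\end{lem}
\begin{proof}
Replacing $g,T$ by $g/\tau,T/\tau$, we may assume that $\tau=1$ and $K:=K(T)\le\epsilon$. By \eqref{SHI} and Lemma \ref{EQV}, we must solve, for $h=g-T$,
\begin{equation}\label{HEQ}
h-g^{ij}D_iD_jh=F(h):=g^{-1}*g*\Rm(T)+g^{-1}*g^{-1}*Dh*Dh .
\end{equation}
Let $\mathcal K$ be the set of symmetric tensors $v$ with $\|v\|_{C^{1,1/2}}\le C_1K$. It is convex, and compact in $C^{1,1/4}$. For $v\in\mathcal K$, let $h$ solve $h-(T+v)^{ij}D_iD_jh=F(v)$. If $C_1\epsilon$ is small, Lemma \ref{ELL} applies and gives
\[
\|h\|_{C^{1,1/2}}\le C_2(K+C_1^2K^2),\qquad C_2=C_2(n).
\]
Take $C_1=2C_2$ and $C_1^2\epsilon\le1$. Then $v\mapsto h$ is a continuous self-map of $\mathcal K$, and Schauder's theorem provides a fixed point. This solves \eqref{HEQ}, satisfies the required estimate, and is smooth by elliptic regularity.

For uniqueness, write $g^{ij}D_iD_jh=D_i(g^{ij}D_jh)+g^{-1}*g^{-1}*Dh*Dh$. Let $d$ be the difference of two solutions with $|h|+|Dh|\le\eta$. Subtracting the equations, pairing with $d$ and integrating by parts with respect to $T$, we obtain
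\[
\|d\|_{L^2}^2+\tfrac12\|Dd\|_{L^2}^2\le C(\epsilon+\eta)\big(\|d\|_{L^2}^2+\|Dd\|_{L^2}^2\big).
\]
So $d=0$ if $\eta$ and $\epsilon$ are small. We decrease $\epsilon$ further so that the solution constructed above lies in this class.

For (i), note that $K(T/\tau)\le\tau\Lambda$ and $K_1(T/\tau)\le\tau^{3/2}\Lambda$. Hence, in the rescaled metric, $\|F(h)\|_{C^{0,1/2}}\le C(n,\Lambda)\tau$. Lemma \ref{ELL} gives the same bound for $|D^2h|$, and this is (i) after scaling back. Finally, the solutions are bounded in $C^{2,1/2}$, locally uniformly in $\tau>0$. Compactness and uniqueness then give (ii).
\end{proof}

\subsection{Curvature Estimates}\label{CE}
The estimates of this subsection rest on an exact discrete form of the heat equation for the curvature. Quantities without an argument refer to $g$.

\begin{lem}\label{CID}
If $T=g+2\tau\Ric(g)$, then
\begin{equation}\label{CUR}
\Rm(T)=\Rm-\tau\Delta\Rm+\tau\Rm*\Rm+\tau^2\,T^{-1}*\nabla\Ric*\nabla\Ric .
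\end{equation}
\end{lem}
\begin{proof}
For any two metrics $g$ and $T$,
\[
R(T)_{ijk}{}^m=R_{ijk}{}^m+\nabla_iA^m_{jk}-\nabla_jA^m_{ik}+A^m_{ip}A^p_{jk}-A^m_{jp}A^p_{ik}.
\]
Lowering $m$ with $T$ and using $\nabla_iT_{lm}=A_{l,im}+A_{m,il}$ gives
\[
R(T)_{ijkl}=R_{ijk}{}^mT_{ml}+\nabla_iA_{l,jk}-\nabla_jA_{l,ik}-A_{m,il}A^m_{jk}+A_{m,jl}A^m_{ik}.
\]
The first three terms on the right are affine in $h=T-g$, and the others are quadratic in $\nabla h$. Therefore
\[
\Rm(T)=\Rm+\Rm'_g(h)+T^{-1}*\nabla h*\nabla h .
\]
Now take $h=2\tau\Ric$ and use Hamilton's identity $\Rm'_g(-2\Ric)=\Delta\Rm+\Rm*\Rm$ from Section 7 of \cite{Hamilton}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{STEP}]
Only the bound for $K(g)$ remains. Put $K=K(T)$. For $\sigma\in(0,\tau]$, let $g=S_\sigma(T)$ and $x(\sigma)=\sigma K(g)$. By Lemma \ref{EXI}, $x$ is continuous, $x(\sigma)\to0$ as $\sigma\to0$, and $|\Rm(T)|_g\le(1+C\sigma K)K$. At a maximum point of $|\Rm|$ we have $\langle\Delta\Rm,\Rm\rangle\le-|\nabla\Rm|^2$. Pairing \eqref{CUR} with $\Rm$ at this point yields
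\[
K(g)^2\le(1+C\sigma K)K\,K(g)+C\sigma K(g)^3-\sigma\big(1-Cx(\sigma)\big)|\nabla\Rm|^2 .
\]
Fix this $C$, set $x_0=1/(4C)$, and take $\epsilon\le x_0/4$. Whenever $x(\sigma)\le x_0$, we obtain
\begin{equation}\label{DBL}
K(g)\le(1+C\sigma K)K+C\sigma K(g)^2 .
\end{equation}
This implies $K(g)\le2K$, and so $x(\sigma)\le x_0/2$. Thus $x$ takes no values in $(x_0/2,x_0]$, and by continuity $x\le x_0/2$ throughout. Inserting $K(g)\le2K$ into \eqref{DBL} gives $K(g)\le(1+5C\sigma K)K$.
\end{proof}

We turn to derivatives of the curvature, using the combination of consecutive orders familiar from \cite{Shi}. It will matter in Section 4 that the bounds do not depend on the number of steps.

\begin{lem}\label{DER}
Let $\tau\le\min\{1,\epsilon/\Lambda\}$, and suppose that either iteration satisfies $K(g_k)\le\Lambda$ for $0\le k\le N$. Then
\[
K_m(g_k)\le C_m,\qquad 0\le k\le N+1,
\]
where $C_m$ depends only on $n,m,\Lambda$ and $K_1(g_0),\dots,K_m(g_0)$. The norms $\max_{j\le m}|\nabla^j\cdot|$ defined by $g_k$ and by $g_{k+1}$ are equivalent, with constants of the same kind.
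\end{lem}
\begin{proof}
We use induction on $m$, the case $m=0$ being Theorem \ref{STEP}. Let $T=g_k$ and $g=S_\tau(T)$, so that $g_{k+1}=cg$ for a constant $c\in[\frac12,\frac32]$ with $|c-1|\le C\tau$. Put
\[
u_j=|\nabla^j\Rm|_g^2,\qquad U_j=|D^j\Rm(T)|_T^2 .
\]
By the induction hypothesis, $u_j$ and $U_j$ are bounded for $j<m$. We claim that for $j\le m$,
\begin{equation}\label{UJ}
u_j\le(1+C\tau)U_j+\tau\Delta u_j-\tau u_{j+1}+C\tau(u_j+1).
\end{equation}
To prove this, apply $\nabla^j$ to \eqref{CUR}, and recall that $\nabla T=2\tau\nabla\Ric$ and $A=\tau T^{-1}*\nabla\Ric$. There are three kinds of error terms.

First, apart from factors of $T^{-1}$, each term of $\nabla^j\Rm(T)-D^j\Rm(T)$ is a product of one factor $D^i\Rm(T)$ and at least one factor $\tau\nabla^p\Ric$ with $p\ge1$, the orders adding up to $j$. So this difference is at most $C\tau(1+\sqrt{u_j})$.

Second, commuting $\nabla^j$ with $\Delta$ and differentiating $\Rm*\Rm$ produce terms $\tau\nabla^i\Rm*\nabla^{j-i}\Rm$. These satisfy the same bound.

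Third, let $Q_j=\tau^2\nabla^j(T^{-1}*\nabla\Ric*\nabla\Ric)$. Apart from factors of $T^{-1}$, each of its terms is a product of at least two factors $\tau\nabla^p\Ric$ with $p\ge1$, the orders adding up to $j+2$. Theorem \ref{STEP} gives $\tau|\nabla\Ric|^2\le C$, whence
\[
|Q_0|\le C\tau,\qquad |Q_1|\le C\tau^{3/2}\sqrt{u_2}+C\tau^2\sqrt{u_1}.
\]
If $j\ge2$, then $|\nabla\Ric|$ and $K_1(T)$ are bounded, and Lemma \ref{EXI}(i) gives $\tau|\nabla^2\Ric|\le C$. The terms of $Q_j$ containing a factor of order at least $j$ have orders $(j+1,1)$, $(j,2)$ or $(j,1,1)$. So in all cases
\[
|Q_j|\le C\tau^{3/2}\sqrt{u_{j+1}}+C\tau(1+\sqrt{u_j}).
\]

We conclude that $\nabla^j\Rm-\tau\Delta\nabla^j\Rm=D^j\Rm(T)+Z$, where $Z$ obeys this last bound. Pairing with $2\nabla^j\Rm$ gives
\[
2u_j-\tau\Delta u_j+2\tau u_{j+1}\le u_j+|D^j\Rm(T)|_g^2+2\sqrt{u_j}\,|Z| .
\]
Since $|D^j\Rm(T)|_g^2\le(1+C\tau)U_j$, Young's inequality proves \eqref{UJ}.

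For a constant $B>0$, let $\Phi(g)=\max_M(u_m+Bu_{m-1})$. Add $B$ times \eqref{UJ} for $j=m-1$ to \eqref{UJ} for $j=m$, and evaluate at a maximum point. Since $u_{m-1}$ and $U_{m-1}$ are bounded, for $B\ge C$ we obtain
\[
\big(1+(B-C)\tau\big)\Phi(g)\le(1+C\tau)\Phi(T)+C_B\tau,
\]
with $C$ independent of $B$. Also $\Phi(g_{k+1})\le(1+C\tau)\Phi(g)$. Hence, for $B$ large, there are constants $C',C''$ with
\[
\big(1+(C'+1)\tau\big)\Phi(g_{k+1})\le(1+C'\tau)\Phi(g_k)+C''\tau .
\]
It follows that $\Phi(g_k)\le\max\{\Phi(g_0),C''\}$, which completes the induction. The last assertion of the lemma holds because the covariant derivatives of $A$ are now bounded.
\end{proof}

The final lemma of this subsection passes from covariant derivatives to fixed norms.

\begin{lem}\label{FIX}
Let $g_0,\dots,g_{N+1}$ be metrics which lie between $L^{-1}$ and $L$ times the background metric. Suppose that $H_k=g_{k+1}-g_k$ satisfies $|\nabla_{g_k}^jH_k|_{g_k}\le a_k$ for $j\le m$, where $\sum a_k\le L$. Then $\|H_k\|_{C^m}\le Ca_k$, with $C$ depending only on $m$, $L$, $\|g_0\|_{C^m}$ and the background metric.
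\end{lem}
\begin{proof}
The case $m=0$ is clear. Suppose the $g_k$ are known to be bounded in $C^{m-1}$. The expression for the $m$th background derivative of $H_k$ in terms of $\nabla_{g_k}$ is affine in the $m$th derivatives of $g_k$, so $\|H_k\|_{C^m}\le Ca_k(1+\|g_k\|_{C^m})$. Hence
\[
1+\|g_{k+1}\|_{C^m}\le(1+Ca_k)(1+\|g_k\|_{C^m}).
\]
Thus the $g_k$ are bounded in $C^m$, and the lemma follows by induction.
\end{proof}

\begin{rem}
By Theorem \ref{STEP}, if $2\tau K(g_0)\le\epsilon$, then the iteration \eqref{RI} satisfies $K(g_k)\le2K(g_0)$ for $k\tau K(g_0)\le c(n)$. Lemmas \ref{DER} and \ref{FIX} and the Arzel\`a--Ascoli theorem then produce a Ricci flow as $\tau\to0$. So the short-time existence theorem, with its usual lower bound for the existence time, follows without any parabolic theory.
\end{rem}

\subsection{Convergence to the Ricci Flow}\label{CF}
We estimate the error together with its image under the Bianchi operator, following Hamilton's treatment of the linearised flow in \cite{Hamilton}.

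\begin{proof}[Proof of Theorem \ref{CONV}]
Let $V=\Ric$ or $V=E$, so that $\partial_tg=-2V(g)$ and $g_{k+1}-g_k=-2\tau V(g_{k+1})$. Set $\Lambda=1+\max_tK(g(t))$ and take $\tau$ small. Let $N\le t_*/\tau$ be the largest integer such that $K(g_k)\le\Lambda$ for all $k\le N$. The constants below are independent of $\tau$ and $N$.

Since $|g_{k+1}-g_k|_{g_k}\le C\tau$, the metrics $g_0,\dots,g_{N+1}$ are uniformly equivalent. Lemmas \ref{DER} and \ref{FIX} then give $\|g_{k+1}-g_k\|_{C^m}\le C_m\tau$ for $k\le N$. Let $\bar g(t)$ be the piecewise linear interpolant with $\bar g(k\tau)=g_k$. It is bounded in every $C^m$, and
\[
\|\partial_t\bar g+2V(\bar g)\|_{C^m}\le C_m\tau .
\]
For $t\le\min\{t_*,(N+1)\tau\}$, put $d=\bar g-g$ and $v=\beta_g(d)$, where $g=g(t)$. Then
\[
\partial_td=-2V'_g(d)+P .
\]
Fix $m>n$, and take Sobolev norms with respect to $g(t)$. Taylor's theorem, interpolation and the bound on $\|d\|_{H^{m+6}}$ give
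\[
\|P\|_{H^{m+1}}\le C\tau+C\|d\|_{H^{m+3}}^2\le C\tau+C\|d\|_{H^m}\|d\|_{H^{m+6}}\le C\big(\tau+\|d\|_{H^m}\big).
\]
By \eqref{LIN},
\[
\partial_td=\Delta d-\Lie_vg+P_1,\qquad\|P_1\|_{H^m}\le C\big(\tau+\|d\|_{H^m}\big).
\]
The identity $\beta_g(V(g))=0$ holds for all metrics. Linearising it shows that $\beta_g(V'_g(d))$ involves at most first derivatives of $d$. Consequently,
\[
\|\partial_tv\|_{H^m}\le C\|d\|_{H^{m+1}}+C\|P\|_{H^{m+1}}\le C\big(\tau+\|d\|_{H^{m+1}}\big).
\]
Let $y=\|d\|_{H^m}^2+\|v\|_{H^m}^2$. Integrating the terms $\Delta d$ and $\Lie_vg$ by parts, we find that for almost every $t$,
\[
y'\le-\|d\|_{H^{m+1}}^2+C\sqrt y\,\|d\|_{H^{m+1}}+C(y+\tau^2)\le C(y+\tau^2).
\]
As $y(0)=0$, it follows that $y\le C\tau^2$. Sobolev embedding now gives the estimate in (ii) for all $k\le N+1$ with $k\tau\le t_*$. In particular, $K(g_k)\le\Lambda-1+C\tau\le\Lambda$ for these $k$, provided $\tau$ is small. The maximality of $N$ then forces $(N+1)\tau>t_*$, which proves the theorem.
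\end{proof}

\section{Convergence to Stable Einstein Metrics}
The constants in Theorem \ref{CONV} deteriorate as $t_*\to\infty$, so the theorem does not determine the limit of the iteration for a fixed step. For this we need a stability hypothesis. We call an Einstein metric $g_*$ \emph{strictly stable} if
\[
q_{g_*}(h):=-\int_M\langle\Delta_Lh+2\mu(g_*)h,h\rangle>0
\]
for every $h\ne0$ with $\beta_{g_*}(h)=0$ and $\int_M\tr h=0$.

\begin{thm}\label{LONG}
Suppose the normalised Ricci flow $g(t)$ starting from $g_0$ exists for all time and converges smoothly to a strictly stable Einstein metric $g_*$. Then there are $\tau_0,c>0$ such that for each $\tau\le\tau_0$:

(i) The iteration \eqref{NRI} starting from $g_0$ is defined for all $k$.

(ii) It converges to a metric $g_\infty$ which is isometric to a constant multiple of $g_*$. For each $m$, we have $\|g_k-g_\infty\|_{C^m}\le C_me^{-ck\tau}$, with $C_m$ independent of $k$ and $\tau$.

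\noindent Moreover, $\sup_{k\ge0}\|g_k-g(k\tau)\|_{C^m}\to0$ as $\tau\to0$, for each $m$.
\end{thm}

The proof combines finite-time approximation with local stability, as is done for the flow in \cite{BGI}. The local step turns a spectral gap for $\Delta_L$ into a contraction, as in \cite{Ye} for the flow and in \cite{BH} for the iteration $\Ric(g_{k+1})=g_k$. Following \cite{Ye}, we measure the size of $E$, which satisfies the gauge condition automatically.

\begin{lem}\label{CON}
Let $g_*$ be strictly stable. There are $\rho,c>0$ such that if $\|g-g_*\|_{C^4}\le\rho$, $\tau\le1$ and $T=g+2\tau E(g)$, then
\[
\|E(g)\|_{L^2(g)}\le e^{-2c\tau}\|E(T)\|_{L^2(T)}.
\]
\end{lem}
\begin{proof}
We first show that for $g=g_*$ and some large $L$,
\begin{equation}\label{COE}
q_g(h)+L\|\beta_g(h)\|_{L^2}^2+L\Big(\int_M\tr h\Big)^2\ge L^{-1}\|h\|_{H^1}^2\qquad\text{for all }h.
\end{equation}
Otherwise there are $h_j$ with $\|h_j\|_{H^1}=1$ which violate this for $L=j$. A weak limit $h$ satisfies $\beta_g(h)=0$, $\int\tr h=0$ and $q_g(h)\le0$, so $h=0$ by stability and density. Then $h_j\to0$ in $L^2$, and $q_g(h_j)\to1$, a contradiction. After doubling $L$, inequality \eqref{COE} persists for $g$ close to $g_*$ in $C^2$.

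Write $E=E(g)$ and $\mu=\mu(g)$, and take norms with respect to $g$. We have $\beta_g(E)=0$, $\int\tr E=0$ and $\|E\|_{C^2}\le C\rho$. In particular, $q_g(E)\ge c_0\|E\|_{H^1}^2$ for a fixed $c_0>0$. By \eqref{LIN},
\[
\Ric(T)=\Ric(g)-\tau\Delta_LE+Q,\qquad|Q|\le C\tau^2\big(|E||\nabla^2E|+|\nabla E|^2\big).
\]
Therefore
\[
E(T)=E-\tau(\Delta_L+2\mu)E+Q+(\mu-\mu(T))T .
\]
Now $\langle T,E\rangle_{L^2}=2\tau\|E\|_{L^2}^2$ and $|\mu-\mu(T)|\le C\tau\rho$. Pairing with $E$, we obtain
\[
\langle E(T),E\rangle_{L^2}\ge\|E\|_{L^2}^2+\tau(c_0-C\rho)\|E\|_{H^1}^2 .
\]
Since $\|E(T)\|_{L^2(g)}\le(1+C\tau\rho)\|E(T)\|_{L^2(T)}$, the lemma follows for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LONG}]
Let $\mathcal B(r)$ be the closed $C^4$ ball of radius $r$ about $g_*$. Choose $\Lambda\ge1+\sup_tK(g(t))$ which also bounds $K$ on $\mathcal B(\rho)$. Given a small $\omega>0$, choose $t_0$ so that $g(t)\in\mathcal B(\omega/2)$ for $t\ge t_0-1$, and let $k_0=\lfloor t_0/\tau\rfloor$. By Theorem \ref{CONV}, for all small $\tau$ the iteration is defined up to $k_0$, has curvature at most $\Lambda$ up to that step, and satisfies $g_{k_0}\in\mathcal B(\omega)$.

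Suppose that $g_k\in\mathcal B(\rho/2)$ for $k_0\le k\le N$. Lemma \ref{DER} bounds $K_m(g_k)$ for all $k\le N+1$, independently of $\omega,t_0,\tau$ and $N$. In particular, $\|g_{N+1}-g_N\|_{C^4}\le C\tau$, so $g_{N+1}\in\mathcal B(\rho)$ for small $\tau$. Writing $E_k=E(g_k)$, Lemma \ref{CON} gives
\[
\|E_k\|_{L^2}\le C\omega e^{-2c(k-k_0)\tau},\qquad k_0\le k\le N+1 .
\]
Integration by parts gives $\|\nabla^jE_k\|_{L^2}^2\le C\|E_k\|_{L^2}\|\nabla^{2j}E_k\|_{L^2}$, and the Sobolev constants are uniform on $\mathcal B(\rho)$. Hence
\[
|\nabla^jE_k|\le C_j\,\omega^{1/2}e^{-c(k-k_0)\tau}\qquad\text{for every }j.
\]
Since $g_{k+1}-g_k=-2\tau E_{k+1}$, Lemma \ref{FIX} and the last assertion of Lemma \ref{DER} imply
\begin{equation}\label{SUM}
\|g_{k+1}-g_k\|_{C^m}\le C_m\,\tau\,\omega^{1/2}e^{-c(k-k_0)\tau},\qquad k_0\le k\le N .
\end{equation}
Here $C_m$ depends on $t_0$ and $\tau$ only through an upper bound for $\|g_{k_0}\|_{C^m}$. Summing with $m=4$ gives $\|g_{N+1}-g_*\|_{C^4}\le\omega+C\omega^{1/2}$, which is at most $\rho/2$ for small $\omega$. By induction, the iteration is defined for all $k$, and \eqref{SUM} holds for all $k\ge k_0$. Fixing one such $\omega$, we obtain (i) and exponential convergence to a smooth metric $g_\infty$ with $E(g_\infty)=0$.

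Next fix $m$, and let $\omega$ and $t_0$ vary. For $\tau$ small in terms of $t_0$, Theorem \ref{CONV} bounds $\|g_{k_0}\|_{C^m}$ by $1+\sup_t\|g(t)\|_{C^m}$. Combining that theorem with \eqref{SUM}, we find
\[
\limsup_{\tau\to0}\ \sup_{k\ge0}\|g_k-g(k\tau)\|_{C^m}\le C_m\omega^{1/2}+2\sup_{t\ge t_0-1}\|g(t)-g_*\|_{C^m}.
\]
The right side tends to zero as $\omega\to0$ and $t_0\to\infty$, which proves the last assertion. In particular, $g_\infty\to g_*$ smoothly as $\tau\to0$.

Finally, strict stability shows that $\Delta_L+2\mu(g_*)$ is injective on trace-free, divergence-free tensors. An Einstein metric with this property is isolated among Einstein metrics, modulo scaling and diffeomorphisms \cite[Chapter 12]{Besse}. So $g_\infty$ is isometric to a multiple of $g_*$ for small $\tau$.
\end{proof}

\section{Examples}
We now check the stability hypothesis for metrics of non-zero constant curvature, and show that the step size cannot be arbitrary. We write $h=h^\circ+\frac un g_*$ with $h^\circ$ trace-free, and use $L^2$ norms.

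\subsection{Spherical Space Forms}
Let $n\ge3$, and let $g_*$ have constant curvature $1$. Then $\Delta_Lh=\Delta h-2nh^\circ$, so
\[
q_{g_*}(h)=\|\nabla h^\circ\|^2+2\|h^\circ\|^2+\tfrac1n\big(\|du\|^2-2(n-1)\|u\|^2\big).
\]
Suppose that $\int u=0$ and $\beta_{g_*}(h)=0$, and lift $h$ to $\mathbb S^n$. The second condition says that $\operatorname{div}h^\circ=\frac{n-2}{2n}du$. The Hessian of a first spherical harmonic $f$ is a multiple of the metric, so $\int\langle\operatorname{div}h^\circ,df\rangle=0$. Thus $u$ is orthogonal to the constants and to all such $f$. It follows that $\|du\|^2\ge2(n+1)\|u\|^2$, and $g_*$ is strictly stable.

The normalised flow is known to converge smoothly to a metric of constant positive curvature if $n=3$ and $\Ric(g_0)>0$ \cite{Hamilton}, and also if $n\ge4$ and $(M,g_0)\times\mathbb R$ has positive isotropic curvature \cite{Brendle}. The second class contains the metrics with $2$-positive curvature operator \cite{BW} and the pointwise strictly quarter-pinched metrics \cite{BS}. Theorem \ref{LONG} therefore gives the following.

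\begin{cor}
Suppose that $n=3$ and $\Ric(g_0)>0$, or that $n\ge4$ and $(M,g_0)\times\mathbb R$ has positive isotropic curvature. Then there is $\tau_0=\tau_0(g_0)>0$ such that, for each $\tau\le\tau_0$, the iteration \eqref{NRI} starting from $g_0$ is defined for all $k$ and converges smoothly and exponentially to a metric of constant positive curvature.
\end{cor}

\subsection{Hyperbolic Manifolds}
Let $n\ge3$, and let $g_*$ have constant curvature $-1$. Then $\Delta_Lh=\Delta h+2nh^\circ$. The Weitzenb\"ock formula for $h^\circ$, viewed as a $T^*M$-valued one-form, gives $\|\nabla h^\circ\|^2\ge n\|h^\circ\|^2$ (see \cite{Koiso}). Hence
\[
q_{g_*}(h)\ge(n-2)\|h^\circ\|^2+\tfrac1n\big(\|du\|^2+2(n-1)\|u\|^2\big),
\]
and $g_*$ is strictly stable. Theorem \ref{LONG} thus applies to every metric whose normalised flow converges smoothly to a metric of constant negative curvature.

\subsection{The Two-Sphere}
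Let $T$ be the unit round metric on $\mathbb S^2$, and let $g$ be any solution of \eqref{ONE}, with Gauss curvature $\kappa$. Then $T=(1+2\tau\kappa)g$, and the Gauss--Bonnet theorem gives $4\pi=\operatorname{Area}(g)+8\pi\tau$. So there is no solution for $\tau\ge\frac12$, and the bound on $\tau K(T)$ cannot be removed from Theorem \ref{STEP}.

\end{document}
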